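# Flat sections and the imprimitivity theorem for Hecke pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Stone–von Neumann theorem and the imprimitivity theorem of an Huef, Kaliszewski and Raeburn for discrete Hecke pairs, in their full generality. The multiplicity space is taken to be the solution space of one system of linear equations. The covariance relation, applied to a vector, supplies the solutions, and the unitary equivalence is evaluation. As by-products, we show that covariance is equivalent to a support condition and that a matrix unit pair need not be covariant.

## 1. The theorems

Let $(G,H)$ be a discrete Hecke pair: every double coset of $H$ in $G$ contains finitely many left cosets. Put $X=G/H$, and for $x=sH$ and $y=tH$ put $d(x,y)=Hs^{-1}tH$. Then
$$d(x,x)=H,\qquad d(y,x)=d(x,y)^{-1},\qquad d(gx,gy)=d(x,y)\quad(g\in G).$$
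The letters $C,D$ always denote double cosets. The number $R(C)=\#\{x: d(x,y)=C\}$ is finite and independent of $y$.

The Hecke algebra $\mathcal H(G,H)$ has as a basis the characteristic functions $[C]$. If we write $f(x,y)$ for $f(d(x,y))$, its operations are those of matrices:
$$(fg)(x,z)=\sum_y f(x,y)g(y,z),\qquad f^*(x,y)=\overline{f(y,x)}.$$
Let $\epsilon_x$ be the characteristic function of $x\in X$. We represent $c_0(X)$, $\mathcal H(G,H)$ and $G$ on $\ell^2(X)$ by
$$M(\varphi)\epsilon_y=\varphi(y)\epsilon_y,\qquad \rho([C])\epsilon_y=\sum_{x:\,d(x,y)=C}\epsilon_x,\qquad \lambda_s\epsilon_y=\epsilon_{sy}.$$
All representations of algebras are $*$-representations. They are nondegenerate for $C^*$-algebras and unital for $\mathcal H(G,H)$.

Given representations $\nu$ of $c_0(X)$ and $V$ of $\mathcal H(G,H)$ on a Hilbert space $E$, write
$$P_x=\nu(\epsilon_x),\qquad E_x=P_xE,\qquad V_C=V([C]),\qquad V_{xy}=V_{d(x,y)}.$$
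Thus $E=\bigoplus_xE_x$, $V_{xx}=1$ and $V_{xy}^*=V_{yx}$. Following [1, Definition 1.1], we call $(\nu,V)$ a *covariant pair* if
$$V_CP_yV_D=\sum_{x:\,d(x,y)=C}\ \ \sum_{z:\,d(y,z)=D}P_xV_{xz}P_z\qquad\text{for all }C,D,y.\tag{1}$$
We call it a *matrix unit pair* if the operators $P_xV_{xy}P_y$ are matrix units. The only matrix unit relation that is not automatic is
$$P_xV_{xy}P_yV_{yz}P_z=P_xV_{xz}P_z\qquad\text{for all }x,y,z.\tag{2}$$
The operators $e_{xy}=M(\epsilon_x)\rho([d(x,y)])M(\epsilon_y)$ are the standard matrix units on $\ell^2(X)$.

**Theorem A** (Stone–von Neumann theorem, [1, Theorem 1.6]).

(a) *The pair $(\nu,V)$ is covariant if and only if it is unitarily equivalent to $(1\otimes M,1\otimes\rho)$ on $K\otimes\ell^2(X)$ for some Hilbert space $K$. In particular, $\nu$ is equivalent to a multiple of $M$ if and only if it belongs to a covariant pair.*

(b) *The pair $(\nu,V)$ is a matrix unit pair if and only if there are a Hilbert space $K$ and a unitary $U:K\otimes\ell^2(X)\to E$ such that $U^*\nu(\cdot)U=1\otimes M$ and $U^*P_xV_{xy}P_yU=1\otimes e_{xy}$ for all $x,y$.*

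Next let $\delta$ be a maximal coaction of $G$ on a $C^*$-algebra $B$, and put $B_s=\{b:\delta(b)=b\otimes s\}$. Then $B_sB_t\subseteq B_{st}$ and $B_s^*=B_{s^{-1}}$. As in [1], two standard facts translate the coaction terminology. They are the only results we quote, and neither involves Hecke algebras.

- Maximality means that $B$ is the enveloping $C^*$-algebra of the algebraic direct sum $\bigoplus_sB_s$ [3, Proposition 4.2].
- The representations of the crossed product $B\times_{\delta|}(G/H)$ are exactly the integrated forms $\pi\times\nu:(b,x)\mapsto\pi(b)P_x$, where $\pi$ and $\nu$ are representations of $B$ and $c_0(X)$ satisfying the following relation [4, Proposition 2.7]:
$$\pi(b)P_x=P_{sx}\pi(b)\qquad(b\in B_s,\ x\in X).\tag{3}$$

By nondegeneracy, $\pi\times\nu$ determines $\pi$ and $\nu$, so equivalence of integrated forms is the same as equivalence of pairs. The *regular representation* induced by a representation $\theta$ of $B$ is the integrated form of $((\theta\otimes\lambda)\circ\delta,\,1\otimes M)$. In it, $b\in B_s$ acts as $\theta(b)\otimes\lambda_s$.

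**Theorem B** (imprimitivity theorem, [1, Theorem 3.2]). *A representation $\pi\times\nu$ of $B\times_{\delta|}(G/H)$ on $E$ is equivalent to a regular representation if and only if there is a representation $V$ of $\mathcal H(G,H)$ on $E$ such that $(\nu,V)$ is covariant and the ranges of $V$ and $\pi$ commute.*

## 2. Earlier proofs and what is new

Both theorems are due to an Huef, Kaliszewski and Raeburn [1]. Their proof has four stages.

1. Derive the matrix unit relations from covariance (Proposition 1.4).
2. Show that all other matrix entries of $V$ vanish (Lemma 1.3 and Proposition 1.4).
3. Build a unitary from the matrix units, and compare $V$ with $1\otimes\rho$ entry by entry (Theorem 1.6).
4. Show that $(1\otimes\lambda_s^*)\pi(b)$ commutes with $1\otimes\mathcal K(\ell^2(X))$, extract $\theta(b)$ from the commutant, and check that $\theta$ is a representation (Theorem 3.2).

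The same commutant argument is used for normal subgroups in [2]. Palma [6, 7] later developed a theory of crossed products by Hecke pairs. He proved that $C_0(G/H)\times G/H\cong\mathcal K(\ell^2(G/H))$, identified the covariant representations of this crossed product with covariant pairs, and so recovered Theorem A(a) [7, §5]. I know of no other proofs.

**The new proof** is in Section 3. We define the multiplicity space by the intertwining equation that we want to hold. Stages 1 and 2, the entrywise comparison and the commutant argument then disappear. The representation $\theta$ is simply $\pi$ applied coordinatewise. The proofs of A(a) and B use no matrix unit relations, no algebra of compact operators and no preliminary lemma.

Using intertwiners as a multiplicity space is a classical idea. When $H$ is normal, our space consists of formal invariant vectors, in analogy with the fundamental theorem of Hopf modules [5]. Once this space is identified with $E_H$, our unitary is the inverse of the one in [1]. The saving lies in what has to be verified.

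**Further results** are in Section 4, on which Section 3 does not depend. By [1, Proposition 1.4], covariance is equivalent to (2) together with a support condition. We show that the support condition alone suffices, which gives a short proof of the semigroup criterion [1, Theorem 2.1]. We also show that (2) alone does not suffice, which answers the question raised before [1, Lemma 1.3].

## 3. Proof of Theorems A and B

A *section* is a family $k=(k_x)_{x\in X}$ with $k_x\in E_x$. No summability is required. Call $k$ *flat* if
$$V_Ck_y=\sum_{x:\,d(x,y)=C}k_x\qquad\text{for all }C,y.\tag{4}$$
In other words, $V$ acts on the vectors $k_x$ as $\rho$ acts on the vectors $\epsilon_x$. Let $K$ be the vector space of flat sections.

**Step 1. Evaluation is isometric.** Taking $C=d(x,y)$ in (4) gives
$$P_xV_{xy}k_y=k_x.\tag{5}$$
Hence, for $k,l\in K$ and $x,y\in X$,
$$\langle k_x,l_x\rangle=\langle V_{xy}k_y,l_x\rangle=\langle k_y,V_{yx}l_x\rangle=\langle k_y,l_y\rangle.$$
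This common value defines an inner product $\langle k,l\rangle$ on $K$ for which every evaluation map $K\to E_x$ is isometric.

**Step 2. For a covariant pair, evaluation is onto.** Given $\xi\in E_z$, put $k_x=P_xV_{xz}\xi$. Then $k_z=\xi$. Applying (1) to $\xi$, with $D=d(y,z)$, gives
$$V_Ck_y=V_CP_yV_{yz}\xi=\sum_{x:\,d(x,y)=C}P_xV_{xz}\xi=\sum_{x:\,d(x,y)=C}k_x.$$
So $k$ is flat.

**Step 3. The unitary.** For a covariant pair, $K$ is therefore a Hilbert space and every evaluation map is unitary. The direct sum of these maps is a unitary
$$U:K\otimes\ell^2(X)\to E,\qquad U(k\otimes\epsilon_x)=k_x.$$
It carries $K\otimes\epsilon_x$ onto $E_x$, so it intertwines $1\otimes M$ and $\nu$. Equation (4) says that it intertwines $1\otimes\rho$ and $V$. This proves the forward implication of A(a).

**Step 4. Imprimitivity.** Suppose also that $\pi$ satisfies (3) and commutes with $V$. For $b\in B_s$ and $k\in K$, define
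$$(\theta(b)k)_{sx}=\pi(b)k_x\qquad(x\in X).\tag{6}$$
This is a section by (3). To see that it is flat, apply $\pi(b)$ to (4) and use $d(sx,sy)=d(x,y)$.

Formula (6) shows that $\theta$ is linear on each $B_s$, that $\|\theta(b)\|\le\|b\|$, and that $\theta(b)\theta(c)=\theta(bc)$ for $c\in B_t$. Moreover,
$$\langle\theta(b)k,l\rangle=\langle\pi(b)k_x,l_{sx}\rangle=\langle k_x,\pi(b^*)l_{sx}\rangle=\langle k,\theta(b^*)l\rangle.$$
By maximality, $\theta$ extends to a $*$-homomorphism on $B$. It is nondegenerate: if $\theta(B)k=0$, then $\pi(B)k_x=0$ for every $x$, so $k=0$.

Finally, (6) says that $U(\theta(b)\otimes\lambda_s)=\pi(b)U$. Since the spaces $B_s$ span a dense subspace of $B$, the representation $\pi\times\nu$ is equivalent to the regular representation induced by $\theta$.

**The converses.** For the pair $(M,\rho)$, each side of (1) is the matrix whose $(x,z)$ entry is $1$ if $d(x,y)=C$ and $d(y,z)=D$, and is $0$ otherwise. So $(1\otimes M,1\otimes\rho)$ is covariant. Since $d$ is $G$-invariant, $1\otimes\rho$ commutes with every $\theta(b)\otimes\lambda_s$. Transporting $1\otimes\rho$ along the given unitary equivalence supplies the representation $V$ required in A(a) and in B.

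**Matrix unit pairs.** For A(b), define $K$ by (5) instead of (4). Step 1 used only (5). In Step 2, applying (2) to $\xi$ gives (5). So $U$ is again a unitary intertwining $1\otimes M$ and $\nu$, and (5) says that $P_xV_{xy}P_yU=U(1\otimes e_{xy})$. The converse holds because the $e_{xy}$ are matrix units.

This completes the proof of Theorems A and B. ∎

## 4. Covariance is a support condition

Given a pair $(\nu,V)$, call a double coset $C$ *local* if $P_xV_CP_y=0$ whenever $d(x,y)\ne C$.

**Theorem C.** *The pair $(\nu,V)$ is covariant if and only if every double coset is local.*

*Proof.* Taking $D=H$ in (1) shows that covariance implies locality.

Conversely, assume that every double coset is local. By linearity,
$$P_xV(f)P_y=f(x,y)\,P_xV_{xy}P_y\qquad(f\in\mathcal H(G,H)).\tag{7}$$
Taking $x=y$ and $f=[C]^*[C]$ gives
$$\|V_C\eta\|^2=R(C)\|\eta\|^2\qquad(\eta\in E_y).\tag{8}$$

Fix a unit vector $\xi\in E_z$ and put $k_x=P_xV_{xz}\xi$. It suffices to show that $k$ is flat. Indeed, this replaces Step 2, and Steps 1 and 3 then show that $(\nu,V)$ is equivalent to $(1\otimes M,1\otimes\rho)$.

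For every $f\in\mathcal H(G,H)$ we have
$$V(f)\xi=\sum_xf(x,z)k_x,\qquad \sum_xf(x,z)\|k_x\|^2=\sum_xf(x,z).\tag{9}$$
The first identity follows from (7). For $f=[C]$, the second follows from the first and (8), and it extends to all $f$ by linearity.

Now fix $C$ and $D$. Put $f=[C][D]$ and $Y=\{y:d(y,z)=D\}$. Then $f(x,z)$ counts the $y\in Y$ with $d(x,y)=C$, so $\sum_xf(x,z)=R(C)R(D)$. Call this number $r$. Let $a_y$ and $b_y$ be the left and right sides of (4). By (8) and (9),
$$\sum_{y\in Y}\|a_y\|^2=R(C)\sum_{y\in Y}\|k_y\|^2=r,\qquad \sum_{y\in Y}\|b_y\|^2=\sum_xf(x,z)\|k_x\|^2=r.$$
By locality, $\langle V_Ck_y,k_x\rangle=0$ unless $d(x,y)=C$. Also $\sum_{y\in Y}k_y=V_D\xi$. Hence
$$\sum_{y\in Y}\langle a_y,b_y\rangle=\sum_x\sum_{y\in Y}\langle V_Ck_y,k_x\rangle=\sum_x\langle V(f)\xi,k_x\rangle=\sum_xf(x,z)\|k_x\|^2=r.$$
All these sums have finitely many nonzero terms. It follows that
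$$\sum_{y\in Y}\|a_y-b_y\|^2=r-2r+r=0.$$
Since $C$ and $D$ were arbitrary, $k$ is flat. ∎

If $HtH=tH$, then $(gH)t=gtH$ defines a finite-to-one map of $X$. Put $(\mathrm{rt}_t\varphi)(x)=\varphi(xt)$ for $\varphi\in c_0(X)$.

**Corollary D.** *Let $\Sigma\subseteq G$ satisfy $HtH=tH$ for all $t\in\Sigma$. Suppose that every element of $G$ has the form $p^{-1}q$, where $p$ and $q$ are products of elements of $\Sigma$. Then $(\nu,V)$ is covariant if and only if*
$$V_{HtH}\,\nu(\varphi)=\nu(\mathrm{rt}_t\varphi)\,V_{HtH}\qquad(t\in\Sigma,\ \varphi\in c_0(X)).\tag{10}$$

*Proof.* Entry by entry, (10) reads $(\varphi(y)-\varphi(xt))P_xV_{HtH}P_y=0$. Since $d(x,y)=HtH$ exactly when $y=xt$, condition (10) says that $HtH$ is local for each $t\in\Sigma$. By Theorem C, it remains to show that all double cosets are then local.

Taking adjoints shows that the inverse of a local double coset is local. Suppose that $C$ and $D$ are local and that $CD$ is a single double coset. Then $[C][D]$ is a positive multiple of $[CD]$, and $V_CV_D$ maps $E_z$ into the sum of the $E_x$ with $d(x,z)=CD$. So $CD$ is local.

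If $HpH=pH$ and $HqH=qH$, then
$$(HpH)(HqH)=pqH=HpqH,\qquad (HpH)^{-1}(HqH)=Hp^{-1}qH.$$
The first identity gives locality for all products of elements of $\Sigma$. The second then gives it for every double coset. ∎

In [1, Theorem 2.1], $G=N\rtimes S^{-1}S$ for an Ore semigroup $S$, the subgroup $H$ is normal in $N$, and $HsH=sH$ for $s\in S$. Then $G=S^{-1}NS$, so Corollary D applies with $\Sigma=N\cup S$. Condition (10) is ordinary covariance for $t\in N$ and Murphy covariance for $t\in S$. These are exactly the two conditions of that theorem.

**Example E (a matrix unit pair that is not covariant).** Let $G$ be the infinite dihedral group acting on $X=\mathbb Z$, and let $H$ be the stabiliser of $0$. Double cosets correspond to distances $n=|x-y|$. Write $A_n$ for the corresponding basis elements of $\mathcal H(G,H)$. Then
$$A_0=1,\qquad A_1^2=A_2+2A_0,\qquad A_1A_n=A_{n+1}+A_{n-1}\quad(n\ge2).$$
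So $\mathcal H(G,H)$ is the polynomial algebra on the self-adjoint element $A_1$, and $A_n$ is a monic polynomial of degree $n$ in $A_1$.

Take $\nu=M$, and define a representation $V$ by $V(A_1)=\rho(A_1)+1$. Then
$$V(A_n)\in\rho(A_n)+\operatorname{span}\{\rho(A_j):j<n\}.$$
When $|x-y|=n$, the $(x,y)$ entry of $V(A_n)$ is therefore $1$. Hence $P_xV_{xy}P_y=e_{xy}$, and $(M,V)$ is a matrix unit pair. But $P_xV(A_1)P_x=P_x\ne0$, so locality fails and the pair is not covariant.
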